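\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Strong concavity of stable torsion functions]{Minkowski Addition and Strong Concavity of Torsion Functions for Stable Operators}
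\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Let $u_D$ be the torsion function of an open set $D\subset\R^n$, $n\ge2$, for the generator of an arbitrary strictly $\alpha$-stable process, $0<\alpha<2$. We prove that $u_D(x)^{1/\alpha}$ is superadditive in the pair $(x,D)$. This gives the Brunn--Minkowski inequality for the torsional rigidity, and the concavity of $u_D^{1/\alpha}$ when $D$ is convex. The Hessian of $u_D^{1/\alpha}$ is locally uniformly negative in all bounded convex domains if and only if no one-dimensional projection of the process is monotone. For the fractional Laplacian we obtain a global Hessian bound of optimal order in every bounded convex domain, and concavity of an explicit power larger than $1/\alpha$. We also show that $q\ge1$ is the exact range in which $q$-concave data give $q/(1+\alpha q)$-concave solutions. The proofs rewrite the operator in terms of the rays that leave the hypograph of $u_D^{1/\alpha}$.
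\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $0<\alpha<2$. Given an open set $D\subset\R^n$ and a positive continuous function $f$ on $D$, we study the problem
\begin{equation}\label{eq:problem}
 \begin{cases}
 -Lu=f&\text{in }D,\\
 u=0&\text{in }D^c,
 \end{cases}
\end{equation}
for the stable operator
\begin{equation}\label{eq:L}
 L\varphi(x)=b\cdot\nabla\varphi(x)+\int_{\R^n}
 \bigl(\varphi(x+z)-\varphi(x)-\chi_\alpha(z)\,z\cdot\nabla\varphi(x)\bigr)\,\nu(\mathrm dz).
\end{equation}
In polar coordinates $z=r\theta$, the L\'evy measure is $\nu(\mathrm dz)=r^{-1-\alpha}\dd r\,\mu(\mathrm d\theta)$, where $\mu$ is a finite measure on $\Sn^{n-1}$. For $\alpha<1$ we take $\chi_\alpha=0$ and $b=0$. For $\alpha>1$ we take $\chi_\alpha=1$ and $b=0$. For $\alpha=1$ we take $\chi_\alpha=\one_{\{|z|<1\}}$, allow any $b\in\R^n$, and require $\int\theta\dd\mu=0$. We assume only that $L\ne0$; in particular, $\mu$ may be singular and need not be even. The choice $b=0$, $\nu(\mathrm dz)=c_{n,\alpha}|z|^{-n-\alpha}\dd z$ gives $L=-(-\Delta)^{\alpha/2}$.

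The operators \eqref{eq:L} are the generators of the strictly $\alpha$-stable L\'evy processes $X$; see \cite[Section~14]{Sato}. With $\tau_D=\inf\{t\ge0:X_t\notin D\}$, the solution of \eqref{eq:problem}, the torsion function, and the torsional rigidity are
\[
 u_{D,f}(x)=\E_x\int_0^{\tau_D}f(X_t)\dd t,
 \qquad
 u_D=u_{D,1},
 \qquad
 T(D)=\int_Du_D\dd x.
\]
For the fractional Laplacian in a bounded convex domain, $u_D$ is the usual weak solution.

In the local case, the square root of the torsion function of a convex domain is concave, by the work of Makar-Limanov \cite{MakarLimanov}, Borell \cite{Borell1985} and Kennington \cite{Kennington}. Kennington also treated $q$-concave data, that is, data with $f^q$ concave, for $q\ge1$. Borell proved the Brunn--Minkowski inequality for the torsional rigidity, and Colesanti \cite{Colesanti} settled its equality case. Strict Hessian inequalities are usually derived from constant-rank theorems \cite{CaffarelliFriedman,KorevaarLewis}. In the plane, Steinerberger \cite{Steinerberger} bounded the Hessian at the maximum point by a negative quantity that is exponentially small in the ratio of diameter to inradius.

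For nonlocal operators, Brunn--Minkowski inequalities are known for a range of Riesz capacities \cite{NovagaRuffini,ClarkLaugesen}, by means of an extension to one more variable. Not all of the local theory survives: the fractional ground state of a thin ellipsoid is not log-concave \cite{DFGP}.

Kulczycki \cite{Kulczycki} proved that the torsion function of $(-\Delta)^{1/2}$ is concave in bounded convex planar domains and conjectured analogues for other dimensions and orders. Li and Shi \cite{LiShi} proved that $D^2u_D<0$ for $(-\Delta)^{1/2}$ in all dimensions. The closest earlier work is that of Liu, Shi and Zhang \cite{LSZ}, which concerns $(-\Delta)^{\alpha/2}$ for every $\alpha\in(0,2)$. They prove that $D^2(u_D^{1/\alpha})<0$ in bounded convex domains, and that $u_{D,f}$ is $q/(1+\alpha q)$-concave if $f$ is $q$-concave and $q\ge1$. They show that both exponents are optimal in the class of all convex domains, and that log-concavity can fail for sufficiently small $q$. On a fixed smooth uniformly convex domain they also obtain a uniform Hessian bound with an unspecified constant.

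Our first result determines exactly which stable operators have the strict concavity property. The relevant condition is
\begin{equation}\label{eq:N}
 \text{for no $p\in\R^n\setminus\{0\}$ is $t\mapsto p\cdot X_t$ almost surely monotone.}
 \tag{N}
\end{equation}
For $\alpha\le1$ it says that $\mu$ is not concentrated on a closed hemisphere. For $\alpha>1$ it says that $\mu$ is not concentrated on a hyperplane through the origin. It holds for every nondegenerate symmetric operator, for instance for $-\sum_i(-\partial_i^2)^{\alpha/2}$.

\begin{theorem}\label{thm:main}
Let $L$ be any operator of the form \eqref{eq:L}.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every bounded convex domain $D$, the function $u_D^{1/\alpha}$ is concave in $D$.
\item If \eqref{eq:N} holds, then for every bounded convex domain $D$ and every open $G\Subset D$ there is $c>0$ such that $D^2(u_D^{1/\alpha})\le-cI$ in $G$, in the sense of distributions.
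\item If \eqref{eq:N} fails, then there is a bounded convex domain $D$ containing a segment on which $u_D^{1/\alpha}$ is affine.
\end{enumerate}
\end{theorem}

For the fractional Laplacian we prove a global estimate that requires no regularity of the boundary. It involves the scale-invariant quantity
\[
 \eps_D=\frac{c_{n,\alpha}\,T(D)}{(\diam D)^{n+\alpha}}.
\]

\begin{theorem}\label{thm:sharp}
Let $L=-(-\Delta)^{\alpha/2}$, let $D$ be a bounded convex domain of diameter $R$, and put $v=u_D^{1/\alpha}$. Then $0<n\eps_D\le2^{-n}\alpha$, and
\begin{equation}\label{eq:improved}
 u_D^{1/(\alpha-n\eps_D)}\quad\text{is concave in }D.
\end{equation}
Moreover, with a constant $c=c(n,\alpha)>0$,
\begin{equation}\label{eq:sharp}
 D^2v\le-c\,\eps_D\left(\frac{v}{R^2}\,I+\frac{\nabla v\otimes\nabla v}{v}\right)
 \qquad\text{in }D.
\end{equation}
\end{theorem}

Thus the exponent $1/\alpha$, although optimal for the class, is not optimal for any single domain. The Laplacian behaves differently, since its torsion function vanishes quadratically at an acute vertex of a triangle. If $D$ has inradius $r$, the concavity of $v$ gives $T(D)\ge cr^\alpha|D|$, and hence $\eps_D\ge c(r/R)^{n-1+\alpha}$. So the bound \eqref{eq:sharp} is polynomial in $r/R$, in contrast with \cite{Steinerberger}.

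Both theorems start from a pointwise inequality for Minkowski sums, in which no convexity is assumed.

\begin{theorem}\label{thm:minkowski}
Let $L$ be any operator of the form \eqref{eq:L}, let $0\le\gamma\le1$, and put $\beta=\alpha+\gamma$. Let $D_0,D_1\subset\R^n$ be nonempty open sets and $D=D_0+D_1$. Let $f_0,f_1,f$ be positive continuous functions on $D_0,D_1,D$ such that
\[
 f(x_0+x_1)\ge\bigl(f_0(x_0)^{1/\gamma}+f_1(x_1)^{1/\gamma}\bigr)^\gamma
 \qquad(x_i\in D_i),
\]
where the right-hand side means $\max_if_i(x_i)$ if $\gamma=0$. Then
\[
 u_{D,f}(x_0+x_1)^{1/\beta}\ge u_{D_0,f_0}(x_0)^{1/\beta}+u_{D_1,f_1}(x_1)^{1/\beta}
 \qquad(x_i\in D_i),
\]
the value $+\infty$ being allowed. In particular,
\begin{equation}\label{eq:pointwise}
 u_{D_0+D_1}(x_0+x_1)^{1/\alpha}\ge u_{D_0}(x_0)^{1/\alpha}+u_{D_1}(x_1)^{1/\alpha}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:BM}
Let $L$ be any operator of the form \eqref{eq:L}.
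\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $D$ is a bounded convex domain, $1\le q<\infty$, and $f>0$ is $q$-concave, then $u_{D,f}^{q/(1+\alpha q)}$ is concave in $D$.
\item For nonempty bounded open sets $D_0,D_1$,
\[
 T(D_0+D_1)^{1/(n+\alpha)}\ge T(D_0)^{1/(n+\alpha)}+T(D_1)^{1/(n+\alpha)}.
\]
If $D_0$ and $D_1$ are convex, equality holds if and only if $D_1=\lambda D_0+x_0$ for some $\lambda>0$ and $x_0\in\R^n$.
\end{enumerate}
\end{corollary}

For the fractional Laplacian, part (i) is due to \cite{LSZ}. To our knowledge, \eqref{eq:pointwise} and part (ii) are new for that operator as well. The last theorem shows that the order of both terms in \eqref{eq:sharp}, the order of the gain in \eqref{eq:improved}, and the restriction $q\ge1$ are all optimal.

\begin{theorem}\label{thm:cones}
Let $L=-(-\Delta)^{\alpha/2}$ and $D=\{(x_1,x'):0<x_1<1,\ |x'|<\omega x_1\}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
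\item For small $\omega>0$, the quantity $\eps_D$ is comparable to $\omega^{n-1+\alpha}$, and at some point of $D$ the function $v=u_D^{1/\alpha}$ satisfies
\[
 -\partial_1^2v\le C(n,\alpha)\,\eps_D\min\bigl\{v,\ (\partial_1v)^2/v\bigr\}.
\]
\item Let $0<q<1$ and $f(x)=x_1^{1/q}$. If $\omega$ is small enough, then $u_{D,f}^{q/(1+\alpha q)}$ is not concave.
\end{enumerate}
\end{theorem}

The power $\omega^{n-1+\alpha}$ also governs the homogeneity exponent of the Martin kernel in narrow cones \cite{BSS}. We do not determine the best constant in \eqref{eq:sharp}, nor which weaker concavity may remain when $q<1$.

The main idea is as follows. Suppose that $v=u_D^{1/\alpha}$ is concave. Let $\sigma(x,h)$ be the height at which the ray from $(x,0)$ in the direction $(h,1)$ leaves the hypograph of $v$, so that $v(x+\sigma h)=\sigma$. A change of variables on each half-line gives
\[
 Lu_D(x)=\alpha\,L_h\bigl[\log\sigma(x,h)\bigr]\big|_{h=0}.
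\]
The heights $\sigma$ are superadditive under Minkowski addition of hypographs, and the logarithm is concave. A version of this observation for nonconvex hypographs yields Theorem~\ref{thm:minkowski}. Differentiating the formula twice in $x$ gives a linear nonlocal inequality for the Hessian of $v$. Theorems~\ref{thm:main}(ii) and~\ref{thm:sharp} follow by comparing the Hessian with suitable subsolutions.

Several ingredients have earlier sources. Comparison at a contact point of a Minkowski combination is the method of \cite{Korevaar,Kennington,Colesanti,Salani} for local equations. The one-dimensional step in Lemma~\ref{lem:contact} is the known Brunn--Minkowski inequality for a decreasing weight; compare \cite{LMNZ}. For the fractional Laplacian and a null direction of the Hessian, the inequality of Proposition~\ref{prop:hessian} corresponds to the weighted identity in \cite[Theorem~3.2]{LSZ}, derived there from a commutator formula. Our vector $e'$ and integral $\Gamma$ both appear in that identity. The quantitative estimates need the inequality in directions that are not null.

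Section~\ref{sec:prelim} constructs smooth approximate solutions, and Section~\ref{sec:minkowski} proves the Minkowski inequality and its consequences. Section~\ref{sec:hessian} derives the inequality for the Hessian. It is applied to general operators in Section~\ref{sec:strong} and to the fractional Laplacian in Section~\ref{sec:sharp}. Section~\ref{sec:cones} treats narrow cones.

\section{Stable operators and smooth approximate solutions}\label{sec:prelim}

\subsection{Elementary properties}

We evaluate $L\varphi(x)$ whenever $\varphi$ is $C^2$ near $x$ and $\varphi(x+\cdot)$ is $\nu$-integrable away from the origin. From \eqref{eq:L},
\begin{align}
 L\varphi(x)&=\int\varphi(x+z)\,\nu(\mathrm dz)
 &&\text{if }\varphi(x)=0\text{ and }\nabla\varphi(x)=0,\label{eq:flat}\\
 L\varphi(x)&\ge L\psi(x)
 &&\text{if }\varphi\ge\psi\text{ and }\varphi(x)=\psi(x),\label{eq:touch}\\
 L[\varphi(\lambda\,\cdot)](x)&=\lambda^\alpha(L\varphi)(\lambda x)
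 &&\text{if }\lambda>0.\label{eq:scale}
\end{align}
The scaling of the process gives
\begin{equation}\label{eq:scale-u}
 u_{\lambda D,\,f(\cdot/\lambda)}(\lambda x)=\lambda^\alpha u_{D,f}(x).
\end{equation}
The function $u_{D,f}$ is positive in $D$, and it is bounded if $D$ and $f$ are. If open sets $G_j\Subset D$ increase to $D$, then $\tau_{G_j}\uparrow\tau_D$ almost surely by quasi-left-continuity. Hence
\begin{equation}\label{eq:exhaust}
 u_{G_j,f}\uparrow u_{D,f}.
\end{equation}
We shall use Dynkin's formula
\[
 \E_x\varphi(X_\tau)-\varphi(x)=\E_x\int_0^\tau L\varphi(X_t)\dd t,
\]
valid for $\varphi\in C_b^2(\R^n)$ and stopping times $\tau$ of finite mean.

\subsection{Mollified solutions}

The following lemma replaces regularity theory in the proof of Theorem~\ref{thm:minkowski}.

\begin{lemma}\label{lem:smooth}
Let $f$ be positive and continuous on an open set $D$, let $G\Subset D$ be open, and let $\Lambda>1$. There is a nonnegative $\phi\in C_c^\infty(D)$ such that
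\[
 -L\phi\le\Lambda f\ \text{ in }D,
 \qquad
 -L\phi\ge\Lambda^{-1}f\ \text{ in }G,
 \qquad
 \Lambda^{-1}u_{G,f}\le\phi\le\Lambda u_{D,f}.
\]
\end{lemma}

\begin{proof}
Choose an open set $G'$ with $G\Subset G'\Subset D$, and put $g=f\one_{G'}$ and $u=u_{G',f}$. Start $X$ at the origin and let $\tau$ be its exit time from $B_r(0)$. By the strong Markov property,
\[
 u(y)\le\E\int_0^\tau g(y+X_t)\dd t+\E\,u(y+X_\tau)
 \qquad(y\in\R^n),
\]
with equality if $B_r(y)\subset G'$. Let $\eta\ge0$ be a mollifier supported in $B_\delta(0)$, and set $\phi=u*\eta$. Convolving the inequality with $\eta$ and using Dynkin's formula, we get
\[
 \E\int_0^\tau(L\phi+g*\eta)(x+X_t)\dd t\ge0,
\]
with equality if $B_{r+\delta}(x)\subset G'$. Divide by $\E\tau$ and let $r\to0$. This gives
\begin{equation}\label{eq:mollified}
 -L\phi\le g*\eta\ \text{ in }\R^n,
 \qquad\text{with equality where }\dist(x,\R^n\setminus G')>\delta.
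\end{equation}
For small $\delta$, the first two assertions follow from the uniform continuity and positivity of $f$ on compact subsets of $D$. The bounds on $\phi$ then follow from Dynkin's formula, applied in $G$ and in a bounded open subset of $D$ containing $\supp\phi$.
\end{proof}

\section{The Minkowski inequality}\label{sec:minkowski}

\subsection{An inequality at a contact point}

\begin{lemma}\label{lem:contact}
Let $0<\beta\le\alpha+1$, and let $\lambda_0,\lambda_1>0$ with $\lambda_0+\lambda_1=1$. Let $W,W_0,W_1$ be nonnegative, continuous, compactly supported functions that are $C^2$ near $0$ and equal to $1$ at $0$. Suppose that
\begin{equation}\label{eq:contact}
 W(\lambda_0z_0+\lambda_1z_1)\ge\lambda_0W_0(z_0)+\lambda_1W_1(z_1)
 \qquad\text{whenever }W_0(z_0)W_1(z_1)>0.
\end{equation}
Then $L(W^\beta)(0)\ge\lambda_0L(W_0^\beta)(0)+\lambda_1L(W_1^\beta)(0)$.
\end{lemma}

\begin{proof}
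Equality holds in \eqref{eq:contact} at $z_0=z_1=0$, so the three gradients agree at the origin. Put $\Psi=W^\beta-\lambda_0W_0^\beta-\lambda_1W_1^\beta$. By \eqref{eq:flat}, it suffices to show that $\int_0^\infty\Psi(r\theta)r^{-1-\alpha}\dd r\ge0$ for each $\theta\in\Sn^{n-1}$. Fix $\theta$ and set
\[
 j(r,s)=\sum_i\lambda_i\bigl(\one_{\{s<W(r\theta)\}}-\one_{\{s<W_i(r\theta)\}}\bigr).
\]
Then $\Psi(r\theta)=\beta\int_0^\infty s^{\beta-1}j(r,s)\dd s$, and
\[
 \beta\int_0^\infty s^{\beta-1}|j(r,s)|\dd s
 \le\sum_i\lambda_i|W^\beta-W_i^\beta|(r\theta)\le C\min\{r^2,1\}.
\]
We may therefore use Fubini's theorem and substitute $r=\rho s$:
\begin{equation}\label{eq:fubini}
 \int_0^\infty\frac{\Psi(r\theta)}{r^{1+\alpha}}\dd r
 =\beta\int_0^\infty\left(\int_0^\infty s^{\beta-\alpha-1}j(\rho s,s)\dd s\right)\frac{\mathrm d\rho}{\rho^{1+\alpha}}.
\end{equation}

Fix $\rho>0$. Let $E=\{s>0:W(s\rho\theta)>s\}$, and define $E_0,E_1$ in the same way. These are bounded open sets, each containing an interval $(0,s_0)$, and
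\[
 j(\rho s,s)=\one_E(s)-\lambda_0\one_{E_0}(s)-\lambda_1\one_{E_1}(s).
\]
By \eqref{eq:contact}, for every $S>0$,
\[
 E\cap(0,S)\supset\lambda_0\bigl(E_0\cap(0,S)\bigr)+\lambda_1\bigl(E_1\cap(0,S)\bigr).
\]
Both summands are nonempty, so the Brunn--Minkowski inequality on the line gives $\int_0^Sj(\rho s,s)\dd s\ge0$. This primitive vanishes for small $S$, and the weight $s^{\beta-\alpha-1}$ is nonincreasing. An integration by parts shows that the inner integral in \eqref{eq:fubini} is nonnegative.
\end{proof}

\subsection{Comparison of the solutions}

\begin{proof}[Proof of Theorem~\ref{thm:minkowski}]
Fix $\Lambda>1$ and nonempty open sets $G_i\Subset D_i$. Let $\phi_i$ be given by Lemma~\ref{lem:smooth} for $(D_i,G_i,f_i)$, and put $K_i=\supp\phi_i$. Choose an open set $G\Subset D$ containing $K_0+K_1$, and let $\phi$ be given by the lemma for $(D,G,f)$. Since $\phi>0$ in $G$, there is a least $\kappa>0$ such that
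\begin{equation}\label{eq:kappa}
 \phi_0(y_0)^{1/\beta}+\phi_1(y_1)^{1/\beta}\le\bigl(\kappa\phi(y_0+y_1)\bigr)^{1/\beta}
 \qquad(y_i\in K_i).
\end{equation}
Equality holds at some pair $(x_0,x_1)$; put $x=x_0+x_1$. We claim that
\begin{equation}\label{eq:claim}
 -\kappa L\phi(x)\le\Lambda f(x).
\end{equation}

\smallskip
\noindent\emph{Case 1: one of the values $\phi_i(x_i)$ is zero.}
Say $\phi_1(x_1)=0$. Then $\kappa\phi(\cdot+x_1)\ge\phi_0$ in $\R^n$, with equality at $x_0$. By \eqref{eq:touch},
\[
 -\kappa L\phi(x)\le-L\phi_0(x_0)\le\Lambda f_0(x_0)\le\Lambda f(x).
\]

\smallskip
\noindent\emph{Case 2: both values are positive.}
Put $t_i=\phi_i(x_i)^{1/\beta}$, $t=t_0+t_1$ and $\lambda_i=t_i/t$. By \eqref{eq:kappa}, the functions
\[
 W_i(z)=t_i^{-1}\phi_i(x_i+t_iz)^{1/\beta},
 \qquad
 W(z)=t^{-1}\bigl(\kappa\phi(x+tz)\bigr)^{1/\beta}
\]
satisfy the hypotheses of Lemma~\ref{lem:contact}. By \eqref{eq:scale}, $L(W_i^\beta)(0)=t_i^{-\gamma}L\phi_i(x_i)$ and $L(W^\beta)(0)=\kappa t^{-\gamma}L\phi(x)$. The lemma and H\"older's inequality give
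\[
 -\kappa L\phi(x)\le\Lambda\sum_i\lambda_i^{1-\gamma}f_i(x_i)\le\Lambda f(x).
\]

This proves \eqref{eq:claim}. Since $x\in G$, we also have $-L\phi(x)\ge f(x)/\Lambda$, and hence $\kappa\le\Lambda^2$. Now \eqref{eq:kappa} and Lemma~\ref{lem:smooth} yield
\[
 \sum_iu_{G_i,f_i}(y_i)^{1/\beta}\le\Lambda^{4/\beta}u_{D,f}(y_0+y_1)^{1/\beta}
 \qquad(y_i\in G_i).
\]
Let $\Lambda\downarrow1$ and use \eqref{eq:exhaust}.
\end{proof}

\subsection{Concavity and the torsional rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and Corollary~\ref{cor:BM}]
Let $D$ be convex. Take $\gamma=0$ and $f=1$ for the torsion function, and $\gamma=1/q$ for $q$-concave data. For positive $\lambda_0,\lambda_1$ with sum one, put $D_i=\lambda_iD$ and $f_i=\lambda_i^\gamma f(\cdot/\lambda_i)$. These data satisfy the hypothesis of Theorem~\ref{thm:minkowski}, and $u_{D_i,f_i}(\lambda_ix)=\lambda_i^\beta u_{D,f}(x)$ by \eqref{eq:scale-u}. The conclusion of that theorem is then the concavity of $u_{D,f}^{1/\beta}$.

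For the torsional rigidity we use the Borell--Brascamp--Lieb inequality \cite{Borell1975,BrascampLieb} in the following form. Let $F,F_0,F_1\ge0$ have finite positive integrals, and suppose that
\[
 F(x_0+x_1)^{1/\alpha}\ge F_0(x_0)^{1/\alpha}+F_1(x_1)^{1/\alpha}
 \qquad\text{whenever }F_0(x_0)F_1(x_1)>0.
\]
Then $(\int F)^{1/(n+\alpha)}\ge(\int F_0)^{1/(n+\alpha)}+(\int F_1)^{1/(n+\alpha)}$. By Dubuc's theorem \cite[Th\'eor\`eme~12]{Dubuc}, equality implies that $F_1(\lambda x+x_0)=cF_0(x)$ almost everywhere, for some $c,\lambda>0$ and $x_0\in\R^n$.

In view of \eqref{eq:pointwise}, this applies to the three torsion functions and gives the inequality. In case of equality, $D_1$ and $\lambda D_0+x_0$ differ by a null set, so they coincide if both are convex. Conversely, homothetic convex sets give equality, because $T(\lambda D)=\lambda^{n+\alpha}T(D)$.
\end{proof}

\section{A nonlocal inequality for the Hessian}\label{sec:hessian}

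\subsection{Boundary values and interior smoothness}

\begin{lemma}\label{lem:regular}
Assume \eqref{eq:N}, and let $D$ be a bounded convex domain. Then $u_D$ and $u_D^{1/\alpha}$ belong to $C(\R^n)\cap W^{1,1}(\R^n)$. If $\mu$ has a smooth positive density, then $u_D\in C^\infty(D)$ and $Lu_D=-1$ pointwise in $D$.
\end{lemma}

\begin{proof}
Continuity in $D$ follows from Theorem~\ref{thm:main}(i). Let $x_0\in\partial D$, and choose $p\ne0$ with $D\subset\{y:p\cdot(y-x_0)>0\}$. Start $X$ at the origin. The probability $\PP(p\cdot X_t<0)$ is independent of $t>0$ by scaling, and it is positive by \eqref{eq:N}. By Blumenthal's zero--one law, $p\cdot X$ takes negative values at arbitrarily small times. Hence the exit time of $x+X$ from $D$ tends to zero almost surely as $x\to x_0$. It is dominated by the exit time of $X$ from a fixed ball, so $u_D(x)\to0$.

On each line, $u_D$ and $u_D^{1/\alpha}$ are continuous and unimodal, and they are locally Lipschitz inside $D$. They are therefore absolutely continuous on lines with uniformly bounded variation, and so belong to $W^{1,1}$.

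The argument for \eqref{eq:mollified}, with $G'=D$ and $f=1$, shows that $Lu_D=-1$ in $D$ in the sense of distributions. If $\mu$ has a smooth positive density, the symbol of $L$ is homogeneous of degree $\alpha$, and it is smooth and nonzero away from the origin. Its low-frequency part maps $u_D$ to a smooth function, and the remaining part is an elliptic pseudodifferential operator. Elliptic regularity gives $u_D\in C^\infty(D)$.
\end{proof}

\subsection{A change of variables along rays}

For the rest of this section, $\mu$ has a smooth positive density, $D$ is a bounded convex domain, and $u=u_D$. We fix $0<\beta\le\alpha$ and assume that
\[
 w=u^{1/\beta}\quad\text{is concave in }D.
\]
This holds for $\beta=\alpha$. As before $\gamma=\beta-\alpha$, but now $\gamma\le0$.

Let $x\in D$ and $h\in\R^n$. On the interval of those $s\ge0$ for which $x+sh\in D$, the function $w(x+sh)-s$ is concave, positive at $0$, and eventually negative. It has exactly one zero $\sigma=\sigma(x,h)$, where its derivative is negative. Thus $\sigma$ is smooth on $D\times\R^n$. We write
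\begin{equation}\label{eq:sigma}
 z=\sigma h,\qquad y=x+z,\qquad w(y)=\sigma,
 \qquad J=\frac1{1-h\cdot\nabla w(y)}.
\end{equation}
For fixed $x$, the map $h\mapsto y$ is a bijection of $\R^n$ onto $D$, with inverse $h=(y-x)/w(y)$.

The concavity of $w$ has three consequences. First, $\sigma(\cdot,h)$ is concave in $D$: a convex combination of two exit points lies in the hypograph and on the ray from the corresponding base point. Second, $w(y)-z\cdot\nabla w(y)\ge w(x)$, so that
\begin{equation}\label{eq:J}
 0<J\le w(y)/w(x).
\end{equation}
Third, $\sigma\ge w(x)/2$ if $|z|\le\frac12\dist(x,D^c)$. Hence $c(1+|h|)^{-1}\le\sigma\le\max w$, locally uniformly in $x$.

Differentiating $\sigma=w(x+\sigma h)$ in $h$ gives $J=1+h\cdot\nabla_h\log\sigma$. On the ray $h=s\theta$, the length $r=|z|=s\sigma$ therefore satisfies $\mathrm dr=\sigma J\dd s$, and
\begin{equation}\label{eq:measure}
 \nu(\mathrm dz)=J\sigma^{-\alpha}\,\nu(\mathrm dh)\qquad\text{on }D-x.
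\end{equation}
For a function $F$ of $h$ we write $\cL[F]=LF(0)$. We also put $F_\gamma(s)=(s^\gamma-1)/\gamma$ for $\gamma<0$, and $F_0(s)=\log s$.

\begin{lemma}\label{lem:transfer}
If $\varphi$ is bounded and Borel, vanishes outside $D$, and is smooth near $x$, then
\begin{equation}\label{eq:transfer}
 L\varphi(x)=\cL\bigl[J\sigma^{-\alpha}\varphi(y)\bigr].
\end{equation}
Moreover,
\begin{equation}\label{eq:identity}
 \beta\,\cL[F_\gamma(\sigma)]=-1\qquad\text{for every }x\in D.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be smooth near $0$ and integrable against $r^{-1-\alpha}\dd r$ at infinity. Define its finite part $\FP(g)$ by
\[
 \int_\delta^\infty\frac{g(r)}{r^{1+\alpha}}\dd r
 =\frac{g(0)}\alpha\delta^{-\alpha}+g'(0)\ell(\delta)+\FP(g)+o(1)
 \qquad(\delta\to0),
\]
where $\ell(\delta)=\delta^{1-\alpha}/(\alpha-1)$ if $\alpha\ne1$, and $\ell(\delta)=-\log\delta$ if $\alpha=1$. Then $L\varphi(x)-b\cdot\nabla\varphi(x)$ is the $\mu$-integral of the finite parts of $r\mapsto\varphi(x+r\theta)$.

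Put $\widetilde\varphi(h)=J\sigma^{-\alpha}\varphi(y)$. By the substitution $r=s\sigma$,
\[
 \int_t^\infty\frac{\widetilde\varphi(s\theta)}{s^{1+\alpha}}\dd s
 =\int_\delta^\infty\frac{\varphi(x+r\theta)}{r^{1+\alpha}}\dd r,
 \qquad
 \delta=w(x)\,t\,\bigl(1+t\,\theta\cdot\nabla w(x)+O(t^2)\bigr).
\]
If $\alpha\ne1$, then $\delta^{-\alpha}$ and $\ell(\delta)$ are linear combinations of $t^{-\alpha}$ and $t^{1-\alpha}$ up to $o(1)$, so the two finite parts agree. If $\alpha=1$, they differ by
\[
 \theta\cdot\bigl(\varphi\,\nabla\log w+(\log w)\nabla\varphi\bigr)(x),
\]
whose $\mu$-integral is zero. In that case also $J/\sigma=1/w(x)+O(|h|^2)$. Hence $\nabla\widetilde\varphi(0)=\nabla\varphi(x)$, and the drift terms agree. This proves \eqref{eq:transfer}.

Take $\varphi=u$ and write $F=F_\gamma(\sigma)$. Since $u(y)=\sigma^\beta$, we have
\[
 \widetilde\varphi=J\sigma^\gamma=1+\gamma F+h\cdot\nabla_hF.
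\]
Both $F$ and $h\cdot\nabla_hF$ are bounded by $C(1+|h|)^{\alpha-\beta}\log(2+|h|)$, which is $\nu$-integrable at infinity. We may thus differentiate \eqref{eq:scale} at $\lambda=1$ to get $\cL[h\cdot\nabla_hF]=\alpha\cL[F]$. Therefore $-1=Lu(x)=(\gamma+\alpha)\cL[F]$.
\end{proof}

\subsection{Two derivatives in the base point}

For $x\in D$ and $e\in\R^n$, set
\[
 a(x,e)=\frac{e\cdot\nabla w(x)}{w(x)},
 \qquad
 m(x,e)=-\frac{D^2w(x)[e,e]}{w(x)}\ge0.
\]
Fix $x$ and $e\ne0$, and abbreviate $a=a(x,e)$. With $\partial_e$ acting on the variable $x$, define the following functions of $h$:
\[
 A=\frac{\partial_e\sigma}\sigma,
 \qquad
 M=-\frac{\partial_e^2\sigma}\sigma,
 \qquad
 e'=\partial_ey=e+Az.
\]
Differentiating $\sigma=w(x+\sigma h)$ once and twice, we find
\begin{equation}\label{eq:AM}
 A=a(y,e')=J\,a(y,e),
 \qquad
 M=J\,m(y,e').
\end{equation}
In particular, $A(0)=a$ and $M(0)=m(x,e)$. Since $\sigma(\cdot,h)$ is positive and concave, $|A|\le|e|/\dist(x,D^c)$. Put
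\[
 \Gamma=\int_{\R^n}\sigma^\gamma(A-a)^2\,\nu(\mathrm dh)<\infty.
\]

\begin{proposition}\label{prop:hessian}
The function $\sigma^\gamma M$ is $\nu$-integrable at infinity, and
\begin{equation}\label{eq:hessian}
 \cL[\sigma^\gamma A]=0,
 \qquad
 \cL[\sigma^\gamma M]\le-(1-\gamma)\Bigl(\Gamma-\frac{\alpha-\beta}\beta\,a^2\Bigr).
\end{equation}
If $R=\diam D$ and $\nu_*>0$ is the infimum of the density of $\nu$ on $\{0<|z|\le R\}$, then
\begin{equation}\label{eq:Gamma}
 \Gamma\ge\frac{\nu_*T(D)}\beta\left((n+\beta)a^2+\frac{|e|^2}{(n+\beta+2)R^2}\right).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The differential inequality.}
We have
\[
 \partial_eF_\gamma(\sigma)=\sigma^\gamma A,
 \qquad
 -\partial_e^2F_\gamma(\sigma)=\sigma^\gamma\bigl(M+(1-\gamma)A^2\bigr)=:Q\ge0.
\]
Since $|\sigma^\gamma A|\le C(1+|h|)^{\alpha-\beta}$ locally uniformly in $x$, we may differentiate \eqref{eq:identity} once. This gives $\cL[\sigma^\gamma A]=0$.

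Let $Q_t$ be minus the second difference quotient of $F_\gamma(\sigma)$ in the direction $e$, with step $t$. Then $Q_t\ge0$, and $\cL[Q_t]=0$ by \eqref{eq:identity}. If $\chi\in C_c^\infty(\R^n)$ satisfies $0\le\chi\le1$ and $\chi=1$ near the origin, then
\[
 0=\cL[\chi Q_t]+\int(1-\chi)Q_t\dd\nu.
\]
As $t\to0$, the first term tends to $\cL[\chi Q]$ by smoothness. Fatou's lemma in the second term shows that $Q$ is integrable at infinity and that $\cL[Q]\le0$.

Finally, $\cL[\sigma^\gamma]=-\gamma/\beta$ by \eqref{eq:identity}. Expanding $(A-a)^2$ and using \eqref{eq:flat}, we obtain
\[
 \cL[\sigma^\gamma A^2]=\Gamma+2a\,\cL[\sigma^\gamma A]-a^2\cL[\sigma^\gamma]
 =\Gamma-\frac{\alpha-\beta}\beta\,a^2.
\]
This proves \eqref{eq:hessian}.

\smallskip
\noindent\emph{The lower bound for $\Gamma$.}
Put $H(y)=\beta u(y)-z\cdot\nabla u(y)=\beta u(y)/J>0$, where $z=y-x$. By \eqref{eq:AM} and \eqref{eq:measure}, $A=\partial_eu(y)/H$ and $\beta\sigma^\gamma\nu(\mathrm dh)=H\,\nu(\mathrm dz)$. Hence
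\[
 \Gamma\ge\frac{\nu_*}\beta\int_D\Bigl(\frac{(\partial_eu)^2}H-2a\,\partial_eu+a^2H\Bigr)\dd y.
\]
Write $T=T(D)$. Since $u\in W^{1,1}(\R^n)$, integration by parts gives
\begin{gather*}
 \int\partial_eu=0,\qquad\int H=(n+\beta)T,\qquad\int(e\cdot z)\,\partial_eu=-|e|^2T,\\
 \int(e\cdot z)^2H=(n+\beta+2)\int(e\cdot z)^2u\le(n+\beta+2)|e|^2R^2T.
\end{gather*}
By the last two relations and the Cauchy--Schwarz inequality,
\[
 \int\frac{(\partial_eu)^2}H\ge\frac{|e|^2T}{(n+\beta+2)R^2},
\]
and \eqref{eq:Gamma} follows.
\end{proof}

\begin{corollary}\label{cor:strict}
If $\alpha-\beta\le(n+\beta)\nu_*T(D)$, then $D^2w<0$ in $D$. In particular, $D^2(u^{1/\alpha})<0$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:hessian} gives $\cL[\sigma^\gamma M]<0$. If $m(x,e)=0$, then $\sigma^\gamma M$ is nonnegative and vanishes at $h=0$, which contradicts \eqref{eq:touch}.
\end{proof}

\section{Strong concavity for general stable operators}\label{sec:strong}

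We approximate $\mu$ by smooth measures and prove a Hessian bound that is uniform along the approximation. In the first three subsections, $L$ satisfies \eqref{eq:N} and $D$ is a bounded convex domain containing the origin.

\subsection{Approximation of the operator}

Let $\mu_k$ be the result of running the heat flow on $\Sn^{n-1}$ from $\mu$ for time $1/k$. These measures have smooth positive densities and the same mass as $\mu$, and they converge weakly to $\mu$. The condition $\int\theta\dd\mu=0$ is preserved. Let $L_k$ be the corresponding operators, with the same $b$. Then $L_k\varphi\to L\varphi$ uniformly for every $\varphi\in C_b^\infty(\R^n)$.

\begin{lemma}\label{lem:approx}
The torsion functions $u_k$ of $D$ for $L_k$ converge to $u_D$ pointwise in $D$, and they are uniformly bounded for large $k$.
\end{lemma}

\begin{proof}
Let $\Lambda>1$ and $G\Subset D$, and let $\phi$ be given by Lemma~\ref{lem:smooth} for $L$ and $f=1$. For large $k$ we have $-L_k\phi\le\Lambda^2$ in $D$. Dynkin's formula for $L_k$ gives $\Lambda^{-1}u_G\le\phi\le\Lambda^2u_k$. By \eqref{eq:exhaust}, $\liminf u_k\ge u_D$.

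Now apply the lemma to the pair $D\Subset\Lambda D$. For large $k$ the new function $\phi$ satisfies $-L_k\phi\ge\Lambda^{-2}$ in $D$. Hence
\[
 u_k\le\Lambda^2\phi\le\Lambda^{3+\alpha}u_D(\cdot/\Lambda).
\]
This gives the uniform bound and, by continuity, $\limsup u_k\le u_D$.
\end{proof}

Put $v_k=u_k^{1/\alpha}$ and $v=u_D^{1/\alpha}$. By concavity, $v_k\to v$ locally uniformly in $D$, with locally uniform gradient bounds. Moreover, by \cite[Theorem~24.5]{Rockafellar},
\begin{equation}\label{eq:gradients}
 \nabla v_k(y_k)\to\nabla v(y_0)
 \qquad\text{if $y_k\to y_0$ and $v$ is differentiable at $y_0$.}
\end{equation}

\subsection{A barrier}

\begin{lemma}\label{lem:barrier}
Let $K\subset D$ be compact and let $B\Subset D$ be an open ball. There is $\varphi\in C_b^\infty(\R^n)$ such that $K'=\{\varphi\ge0\}$ is a compact subset of $D$, $\varphi>0$ on $K$, and $L\varphi>0$ on $K'\setminus B$.
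\end{lemma}

\begin{proof}
Let $g$ be a mollification of the gauge of $D$ with respect to the center of $B$. Take $\lambda<1$ close to $1$, and then take the mollification fine enough. Then $g<\lambda$ on $K$, the set $K'=\{g\le\lambda\}$ is compact in $D$, and all critical points of the convex function $g$ lie in $B$. Truncating $\lambda-g$ smoothly from below, we obtain $\psi\in C_b^\infty(\R^n)$ that equals $\lambda-g$ near $K'$ and is negative outside $K'$.

Put $\varphi=e^{N\psi}-1$ and $\Phi(t)=e^t-1-t\ge0$. By \eqref{eq:flat},
\[
 e^{-N\psi(x)}L\varphi(x)=NL\psi(x)+\int\Phi\bigl(N(\psi(x+z)-\psi(x))\bigr)\,\nu(\mathrm dz).
\]
The first term is at least $-CN$. On the compact set $K'\setminus B$ we have $\nabla\psi\ne0$.

If $\alpha\le1$, condition \eqref{eq:N} and compactness give $c>0$ with $\mu\{\theta\cdot\nabla\psi(x)>c\}>c$ for all $x\in K'\setminus B$. These directions, with $|z|$ in a small fixed interval, contribute an amount that grows exponentially in $N$. If $\alpha>1$, we have instead $\mu\{|\theta\cdot\nabla\psi(x)|>c\}>c$. These directions, with $1/N<|z|<2/N$, contribute at least $c'N^\alpha$. In both cases $L\varphi>0$ on $K'\setminus B$ for large $N$.
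\end{proof}

\subsection{The uniform Hessian bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $K=\overline G$. We use Section~\ref{sec:hessian} for $L_k$, with $\beta=\alpha$ and $w=v_k$. Constants $c,C$ do not depend on $k$.

\smallskip
\noindent\emph{Step 1: localization of the directions.}
For $\xi=(\xi',\xi'')\in\R^n\times\R$, put
\[
 Z_\xi v(y)=(\xi'+\xi''y)\cdot\nabla v(y)-\xi''v(y).
\]
To a pair $(y,e)$ we attach the vector $\xi_k(y,e)=\bigl(e-a_k(y,e)y,\ a_k(y,e)\bigr)$. By the definition of $a_k$,
\begin{equation}\label{eq:admissible}
 Z_\xi v_k(y)=0\qquad\text{for }\xi=\xi_k(y,e).
\end{equation}

Fix a unit vector $\xi_0\in\R^{n+1}$. The function $Z_{\xi_0}v$ does not vanish almost everywhere. Indeed, its integral is $-(n+1)\xi_0''\int v$, and if $\xi_0''=0$, its integral against $\xi_0'\cdot y$ is $-\int v$. So $Z_{\xi_0}v(y_0)\ne0$ at some point $y_0\in D$ where $v$ is differentiable. By \eqref{eq:gradients}, there are a ball $B\Subset D$ about $y_0$ and an open cone $\cC\ni\xi_0$ in $\R^{n+1}\setminus\{0\}$ such that, for large $k$,
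\begin{equation}\label{eq:forbidden}
 Z_\xi v_k(y)\ne0\qquad(y\in B,\ \xi\in\cC).
\end{equation}

Choose $\Theta\ge0$ on $\R^{n+1}$ that is positively homogeneous of degree two, smooth away from the origin, positive at $\xi_0$, and zero outside $\cC$. Then $\nabla\Theta$ is globally Lipschitz, and hence $|\nabla\Theta|^2\le C\Theta$. Let $\varphi$ and $K'$ be given by Lemma~\ref{lem:barrier}. For large $k$ we have $L_k\varphi\ge c_0>0$ on $K'\setminus B$. The functions $g_k=\varphi^+/u_k$, extended by zero, are uniformly bounded and uniformly Lipschitz.

\smallskip
\noindent\emph{Step 2: comparison.}
We claim that, for large $k$,
\begin{equation}\label{eq:comparison}
 m_k(y,e)\ge c\,g_k(y)\,\Theta\bigl(\xi_k(y,e)\bigr)\qquad(y\in D,\ e\in\R^n).
\end{equation}
Fix $k$ and omit it from the notation. We may assume that the right-hand side is not identically zero. By Corollary~\ref{cor:strict}, $m>0$ on $K'\times\Sn^{n-1}$. So there is a largest constant $\kappa>0$ for which \eqref{eq:comparison} holds with $c=\kappa$, and equality is attained at some $(x,e)\in K'\times\Sn^{n-1}$. At that pair $\varphi(x)>0$ and $\xi:=\xi(x,e)\in\cC$. By \eqref{eq:admissible} and \eqref{eq:forbidden}, $x\notin B$.

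Use the variables \eqref{eq:sigma} based at $x$. By \eqref{eq:AM},
\[
 \xi(y,e')=(e-Ax,\ A)=\xi+(A-a)\zeta,\qquad\zeta=(-x,1).
\]
Put $P(h)=Jg(y)=J\sigma^{-\alpha}\varphi^+(y)\ge0$. From \eqref{eq:AM} and Taylor's formula for $\Theta$,
\[
 M\ge\kappa P\,\Bigl(\Theta(\xi)+(A-a)\,\zeta\cdot\nabla\Theta(\xi)-C(A-a)^2\Bigr),
\]
with equality at $h=0$.

We apply $\cL$ to the three terms on the right. By \eqref{eq:transfer} and \eqref{eq:touch},
\[
 \cL[P]=L_k\varphi^+(x)\ge L_k\varphi(x)\ge c_0.
\]
By \eqref{eq:J}, $J\le C$. For small $|h|$, the local gradient bound gives $|J-1|\le C|h|$, and $|y-x|\le C|h|$ for all $h$. Hence $P\le C$ and $|P(h)-P(0)|\le C\min\{|h|,1\}$. Since $\cL[A]=0$, formula \eqref{eq:flat} and the Cauchy--Schwarz inequality give
\[
 \bigl|\cL[P(A-a)]\bigr|=\Bigl|\int(P-P(0))(A-a)\dd\nu_k\Bigr|\le C\sqrt\Gamma,
 \qquad
 \cL[P(A-a)^2]\le C\Gamma.
\]
Therefore, by \eqref{eq:hessian} and \eqref{eq:touch},
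\[
 -\Gamma\ge\cL[M]\ge\kappa\Bigl(c_0\Theta(\xi)-C\sqrt{\Theta(\xi)\Gamma}-C\Gamma\Bigr)\ge-C'\kappa\Gamma.
\]
As $\Gamma>0$ by \eqref{eq:Gamma}, we obtain $\kappa\ge1/C'$. This proves \eqref{eq:comparison}.

\smallskip
\noindent\emph{Step 3: conclusion.}
Finitely many of the sets $\{\Theta>0\}$ cover the unit sphere of $\R^{n+1}$, and each of the corresponding functions $g_k$ is bounded below on $K$. Thus, for large $k$ and $y\in K$,
\[
 m_k(y,e)\ge c|\xi_k(y,e)|^2\ge c'|e|^2,
\]
where the second inequality uses $e=\xi'+\xi''y$ for $\xi=\xi_k(y,e)$. Hence $D^2v_k\le-c''I$ in $G$, and this passes to the limit in the sense of distributions.
\end{proof}

\subsection{Necessity of the condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
If \eqref{eq:N} fails, there is a unit vector $p$ for which $p\cdot X$ is nonincreasing. Let $V=\{y:|y|<2p\cdot y\}$ and $D=V\cap\{p\cdot y<1\}$. Started in $D$, the process never reaches $\{p\cdot y\ge1\}$, so $u_D=u_V$ in $D$. By \eqref{eq:scale-u}, $u_V$ is homogeneous of degree $\alpha$. Hence $u_D^{1/\alpha}$ is linear on the segment $\{sp:0<s<1\}$.
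\end{proof}

\section{The global Hessian bound for the fractional Laplacian}\label{sec:sharp}

In this section and the next, $L=-(-\Delta)^{\alpha/2}$. The torsion function of $B_r(0)$ is a constant multiple of $(r^2-|x|^2)^{\alpha/2}$, in every dimension \cite{Getoor}. Since the coordinates of $X$ are one-dimensional symmetric stable processes, the torsion function of the slab $\{0<x_1<R\}$ is a constant multiple of $(x_1(R-x_1))^{\alpha/2}$.

To prove Theorem~\ref{thm:sharp}, we normalize $\diam D=1$ and write $u=u_D$ and $\eps=\eps_D$. Then $\nu_*T(D)=\eps$ in \eqref{eq:Gamma}. Constants depend only on $n$ and $\alpha$ unless stated otherwise.

\subsection{Preliminary estimates}

At a maximum point $x_*$ of $u$,
\[
 1=\int\bigl(u(x_*)-u(x_*+z)\bigr)\,\nu(\mathrm dz)
 \ge u(x_*)\,\nu\{|z|>1\}=\frac{c_{n,\alpha}|\Sn^{n-1}|}\alpha\max u.
\]
The isodiametric inequality gives $|D|\le2^{-n}|\Sn^{n-1}|/n$. Hence $n\eps\le2^{-n}\alpha$, and
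\[
 \beta_*:=\alpha-n\eps\ge\tfrac34\alpha.
\]

Comparison with a supporting slab gives $u\le C\dist(\cdot,D^c)^{\alpha/2}$. By the strong Markov property,
\[
 u(x+z)-u(x)=u_{D-z}(x)-u_D(x)\le\E_x\,u(X_{\tau_D}+z)\le C|z|^{\alpha/2}.
\]
Since $1+\alpha/2>\alpha$, it follows that, for $x\in D$,
\begin{equation}\label{eq:moments}
 \Bigl|\int_{|z|<1}\bigl(u(x+z)-u(x)\bigr)\,z\,\nu(\mathrm dz)\Bigr|\le C,
 \qquad
 \int u(x+z)|z|^2\,\nu(\mathrm dz)\le C.
\end{equation}

\subsection{Smooth uniformly convex domains}

Assume that $\partial D$ is smooth with positive principal curvatures, and let $d$ be the distance to $\partial D$. By Grubb's regularity theorem \cite{Grubb}, $u/d^{\alpha/2}$ is smooth up to the boundary. It is positive there, by comparison with interior balls. Thus $\varrho=u^{2/\alpha}$ is a smooth defining function of $D$, and $D^2\varrho$ is negative definite on the tangent spaces of $\partial D$.

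For $\beta\in[\beta_*,\alpha]$ we have $u^{1/\beta}=\varrho^{\,s}$, with $s=\alpha/(2\beta)\in[\frac12,\frac23]$. Therefore, in a neighborhood of $\partial D$ that does not depend on $\beta$,
\begin{equation}\label{eq:boundary}
 -\frac{\partial_e^2(u^{1/\beta})}{u^{1/\beta}}
 =\frac s\varrho\Bigl(-\partial_e^2\varrho+(1-s)\frac{(\partial_e\varrho)^2}\varrho\Bigr)
 \ge\frac{c_D|e|^2}\varrho.
\end{equation}
The constant $c_D>0$ depends on $D$, but it will not enter the final estimates.

\begin{proposition}\label{prop:exponent}
The function $u^{1/\beta_*}$ is concave in $D$.
\end{proposition}

\begin{proof}
The set of $\beta\in[\beta_*,\alpha]$ for which $u^{1/\beta}$ is concave is closed, and it contains $\alpha$ by Theorem~\ref{thm:main}(i). If $\beta$ belongs to it, then $\alpha-\beta\le n\eps$, and Corollary~\ref{cor:strict} gives $D^2(u^{1/\beta})<0$ in $D$. By \eqref{eq:boundary} near the boundary and by compactness elsewhere, the same holds for all nearby exponents in $[\beta_*,\alpha]$. So the set is also relatively open, and it is the whole interval.
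\end{proof}

\begin{proposition}\label{prop:modulus}
The function $v=u^{1/\alpha}$ satisfies $D^2v\le-c\,\eps\,vI$ in $D$.
\end{proposition}

\begin{proof}
We use Section~\ref{sec:hessian} with $\beta=\alpha$. By \eqref{eq:boundary}, $m$ attains its minimum $\kappa$ over $D\times\Sn^{n-1}$ at some pair $(x,e)$, and $\kappa>0$ by Corollary~\ref{cor:strict}. By \eqref{eq:AM},
\begin{equation}\label{eq:lower}
 M\ge\kappa J|e'|^2\ge\kappa\bigl(J+2aJ\,e\cdot z+2J(A-a)\,e\cdot z\bigr),
\end{equation}
with equality at $h=0$.

Apply \eqref{eq:transfer} to $\varphi=u$ and to $\varphi(y)=u(y)\,e\cdot(y-x)$. By the symmetry of $\nu$ and \eqref{eq:moments},
\[
 \cL[J]=-1,\qquad\bigl|\cL[J\,e\cdot z]\bigr|\le C.
\]
The last term in \eqref{eq:lower} requires a bound on $J$. Proposition~\ref{prop:exponent} implies $z\cdot\nabla u(y)<\beta_*u(y)$, so
\[
 \frac1J=1-\frac{z\cdot\nabla u(y)}{\alpha u(y)}>\frac{n\eps}\alpha.
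\]
Also $J\,\nu(\mathrm dh)=u(y)\,\nu(\mathrm dz)$ by \eqref{eq:measure}. Hence \eqref{eq:moments} gives $\int J^2|z|^2\,\nu(\mathrm dh)\le C/\eps$. By \eqref{eq:flat} and the Cauchy--Schwarz inequality,
\[
 \bigl|\cL[J(A-a)\,e\cdot z]\bigr|\le C\sqrt{\Gamma/\eps}.
\]

Combining these estimates with \eqref{eq:hessian} and \eqref{eq:touch}, we obtain
\[
 \Gamma\le-\cL[M]\le C\kappa\bigl(1+|a|+\sqrt{\Gamma/\eps}\bigr).
\]
On the other hand, \eqref{eq:Gamma} gives $1+|a|\le C\sqrt{\Gamma/\eps}$. Therefore $\kappa\ge c\sqrt{\eps\Gamma}\ge c'\eps$.
\end{proof}

\subsection{Arbitrary bounded convex domains}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Exhaust $D$ by smooth uniformly convex domains $D_j\Subset D$; see \cite{Schneider}. By \eqref{eq:exhaust}, $u_{D_j}\uparrow u_D$, and so $\eps_{D_j}\to\eps_D$. After rescaling, Propositions~\ref{prop:exponent} and~\ref{prop:modulus} apply to each $D_j$. Their conclusions pass to the limit, the second one in the sense of distributions. Since $v$ is smooth in $D$, we obtain \eqref{eq:improved} and $D^2v\le-c\,\eps_DR^{-2}vI$. The concavity of $v^{\alpha/\beta_*}$ gives
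\[
 D^2v\le-\Bigl(\frac\alpha{\beta_*}-1\Bigr)\frac{\nabla v\otimes\nabla v}v
 \le-\frac{n\eps_D}\alpha\,\frac{\nabla v\otimes\nabla v}v.
\]
The average of the two Hessian bounds gives \eqref{eq:sharp}.
\end{proof}

\section{Narrow cones and optimality}\label{sec:cones}

Let $0<\omega<1$, and put $\eta=\omega^{n-1+\alpha}$. Let $Y=\{(x_1,x'):|x'|<4\omega\}$. Comparison with a slab gives $u_Y\le C\omega^\alpha$.

\subsection{Travel along a thin tube}

\begin{lemma}\label{lem:tube}
For $x\in Y$,
\[
 \PP_x\bigl(|X_t-x|\ge\tfrac12\text{ for some }t<\tau_Y\bigr)\le C\eta.
\]
\end{lemma}

\begin{proof}
Fix an integer $N$ with $N\alpha\ge n-1+\alpha$, and put $\delta=1/(4N)$. Call a jump long if its length exceeds $\delta$ and it occurs strictly before $\tau_Y$. Such a jump lands in $Y$. By the compensation formula, the expected number of long jumps is at most
\[
 \E_x\tau_Y\cdot\nu\{z:|z|>\delta,\ |z'|<8\omega\}\le C\omega^\alpha\omega^{n-1}=C\eta.
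\]

Let $S_0=0$, and let $S_{j+1}$ be the first time after $S_j$ at which $|X_t-X_{S_j}|\ge\delta$. If there is no long jump, then $|X_t-x|<2N\delta=\frac12$ for all $t<\min\{S_N,\tau_Y\}$. It remains to estimate $\PP_x(S_N<\tau_Y)$.

Apply Dynkin's formula at the time $\min\{S_1,\tau_Y\}$ to a smooth nonnegative function that vanishes at the starting point $y$ and equals $1$ outside $B_\delta(y)$. This gives $\PP_y(S_1<\tau_Y)\le C\,\E_y\tau_Y\le C\omega^\alpha$. By the strong Markov property,
\[
 \PP_x(S_N<\tau_Y)\le(C\omega^\alpha)^N\le C'\eta.\qedhere
\]
\end{proof}

\subsection{The solution on the axis}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
We treat both parts together. Let $f=x_1^\gamma$, with $\gamma=0$ in (i) and $\gamma=1/q>1$ in (ii); constants may depend on $\gamma$. Put $\beta=\alpha+\gamma$, $u=u_{D,f}$, and $g(s)=u(se_1)^{1/\beta}$.

For $1\le\lambda\le4$ we have $\lambda D\subset Y$, and hence $u_{\lambda D,f}\le C\omega^\alpha$. Comparison with balls of radius $\omega/12$ gives
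\begin{equation}\label{eq:core}
 u\ge c\,\omega^\alpha\qquad\text{on }\Sigma=\{\tfrac13<x_1<\tfrac23,\ |x'|<\omega/6\}.
\end{equation}
For $\gamma=0$, these two bounds show that $\eps_D$ is comparable to $\eta$.

Let $x=e_1/2$. Since $\lambda D\setminus D\subset Y\cap\{y_1\ge1\}$, the strong Markov property, Lemma~\ref{lem:tube} and \eqref{eq:core} give
\[
 0\le u_{\lambda D,f}(x)-u(x)=\E_x\,u_{\lambda D,f}(X_{\tau_D})\le C\omega^\alpha\eta\le C'\eta\,u(x).
\]
By \eqref{eq:scale-u}, $u_{\lambda D,f}(x)=\lambda^\beta u(x/\lambda)$. Therefore
\begin{equation}\label{eq:linear}
 g(s)=2s\,g(\tfrac12)\bigl(1+O(\eta)\bigr)\qquad(\tfrac18\le s\le\tfrac12).
\end{equation}

\smallskip
\noindent\emph{Part} (i).
Here $g(s)=v(se_1)$ is smooth and concave. By \eqref{eq:linear}, its second difference at $\frac18,\frac14,\frac38$ is $O(\eta)g(\frac12)$. So $-g''(s)\le C\eta\,g(\frac12)$ for some $s\in(\frac18,\frac38)$. For small $\omega$, the value $g(s)$ is comparable to $g(\frac12)$, and concavity gives
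\[
 g'(s)\ge8\bigl(g(\tfrac12)-g(\tfrac38)\bigr)\ge g(\tfrac12).
\]
This proves (i).

\smallskip
\noindent\emph{Part} (ii).
Suppose that $g$ is concave. On $(0,\frac14)$ it then lies below the line through its values at $\frac14$ and $\frac12$. By \eqref{eq:linear}, this means that $g(s)\le(2s+C\eta)g(\frac12)$. Taking $s=\eta$, we get
\begin{equation}\label{eq:upper}
 u(\eta e_1)\le C\omega^\alpha\eta^{\alpha+\gamma}.
\end{equation}

Let $B\subset D$ be the ball with center $\eta e_1$ and radius $\omega\eta/2$. For small $\omega$ it is at positive distance from $\Sigma$. The Ikeda--Watanabe formula \cite{IkedaWatanabe} states that the exit distribution from $B$ has density $c_{n,\alpha}\,\E_x\int_0^{\tau_B}|y-X_t|^{-n-\alpha}\dd t$ at points $y\notin\overline B$. Together with \eqref{eq:core}, it gives
\[
 u(\eta e_1)\ge\E_{\eta e_1}u(X_{\tau_B})
 \ge c\,u_B(\eta e_1)\int_\Sigma u\dd y
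 \ge c'(\omega\eta)^\alpha\,\omega^{n-1+\alpha}
 =c'\omega^\alpha\eta^{\alpha+1}.
\]
Since $\gamma>1$, this contradicts \eqref{eq:upper} for small $\omega$. As $1/\beta=q/(1+\alpha q)$, part (ii) follows.
\end{proof}

\end{document}
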